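\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Radial Symmetry of Planar Ground States]{Radial Symmetry of Planar Ground States with Oscillating Nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $\Delta u+f(u)=0$ in $\R^2$ that tend to zero at infinity, assuming neither a decay rate nor monotonicity of $f$ near $0$. Let $F$ be the primitive of $f$. For every locally Lipschitz $f$, we show that a solution is radial unless $\int_{B_R}F(u)\leq -cR$ for all large $R$. We then rule out nonradial solutions whenever the positive values of $F$ near $0$ are not negligible compared with its negative values. This condition puts no lower bound on the size of $F$, so $f$ may vanish to infinite order and change sign infinitely often. The proofs use a reflection inequality for the stress potential, and a maximum principle which couples this potential with a one-dimensional solution.
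\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the problem
\begin{equation}\label{p}
\left\{
\begin{array}{ll}
\Delta u+f(u)=0,\quad u>0, & x\in\R^2,\\
u(x)\to 0, & |x|\to\infty,
\end{array}
\right.
\end{equation}
where $f:[0,\infty)\to\R$ is locally Lipschitz and $f(0)=0$. A solution $u\in C^2(\R^2)$ is called a ground state. We call it \emph{radial} if $u(x)=U(|x-x_0|)$ for some $x_0$, with $U'(r)<0$ for $r>0$. We fix $p\geq1$ such that
\begin{equation}\label{fp}
f(s)=O(s^p)\quad\mbox{as } s\to0.
\end{equation}
This is no restriction, since $p=1$ is always allowed. We write
\[
F(s)=\int_0^sf(t)\,dt,\qquad F^+(s)=\max_{[0,s]}F,\qquad F^-(s)=\max_{[0,s]}(-F).
\]

In a ball, positive solutions of the Dirichlet problem are radial for every Lipschitz $f$, by the theorem of Gidas, Ni and Nirenberg \cite{GNN1}. In the whole space, their method of moving planes has to be started at infinity. They did this under conditions on $f$ near $0$ and on the decay of $u$ (\cite{GNN2}). After the work of C. Li \cite{Li}, Li and Ni \cite{LN} showed that it suffices to have $f'(s)\leq0$ for small $s$. How far this assumption can be removed is a question that goes back to these papers. In dimensions $N\geq3$ there are results for $f(s)\sim s^q$, based on the asymptotics of $u$; see \cite{AB} and its references.

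A second approach is Brock's continuous Steiner symmetrization \cite{Br}, which asks little of $f$ but needs integrability of the solution. In the plane, De Regibus, Esposito and Ruiz \cite[Theorem 4.1]{DER} recently proved local symmetry when $\nabla u\in L^2$ and $f$ is continuous, and monotone near the limit of $u$.

If $f$ changes sign infinitely often near $0$, neither approach applies to a general solution of \eqref{p}. There is no evident maximum principle near infinity, and no decay estimate is available. Indeed, $u$ could a priori have local maxima arbitrarily far away. Our purpose is to prove symmetry for such nonlinearities with no further assumption on $u$.

We begin with a result which holds for every $f$.

\begin{thm}\label{thm:general}
Let $u$ be a solution of \eqref{p}. Then either $u$ is radial, or
\begin{equation}\label{alt}
\limsup_{R\to\infty}\frac1R\int_{B_R}F(u)\,dx<0\quad\mbox{and}\quad
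\int_{\R^2}\frac{|\nabla u|^2}{1+|x|}\,dx=\infty.
\end{equation}
\end{thm}

In particular, ground states with finite Dirichlet integral are radial, whether or not $f$ is monotone near $0$. In our main theorem the hypothesis concerns $f$ alone.

\begin{thm}\label{thm:main}
Assume that $F^+(s)>0$ for all $s>0$, and
\begin{equation}\label{ratio}
\liminf_{s\to0}\ s^{p+3}\,\frac{F^-(s)}{F^+(s)}=0.
\end{equation}
Then every solution of \eqref{p} is radial.
\end{thm}

We deduce this from a more flexible criterion. We call $\gamma>0$ a \emph{record level} if $f(\gamma)>0$ and $F(s)<F(\gamma)$ for $0\leq s<\gamma$. For such $\gamma$ we set
\begin{equation}\label{Lambda}
\Lambda(\gamma)=\min_{0\leq b\leq\gamma}\ \max_{0\leq s\leq\gamma}\
\sqrt{F(\gamma)-F(s)}\ \left|\int_s^b\frac{dt}{\sqrt{F(\gamma)-F(t)}}\right|.
\end{equation}

\begin{thm}\label{thm:record}
Assume that there are record levels $\gamma_k\to0$ such that
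$\gamma_k^{(p+1)/2}\Lambda(\gamma_k)\to0$.
Then every solution of \eqref{p} is radial.
\end{thm}

\begin{remark}\rm
Condition \eqref{ratio} involves only the ratio of $F^-$ to $F^+$, and only along a sequence. If $f\in C^\infty([0,\infty))$ has zeros accumulating at $0$, then \eqref{fp} holds for every $p$. For such $f$, all ground states are therefore radial unless $F^+(s)=O(s^kF^-(s))$ for every $k$. In subsection 5.3 we give a smooth $f$ satisfying \eqref{ratio} for which $F$ is exponentially small and a ground state decays like $1/\log|x|$.
\end{remark}

\begin{remark}\rm
Theorem \ref{thm:record} also covers cases where $F^+/F^-$ is arbitrarily small. Suppose that $\gamma$ is a record level, that $|F|\leq F(\gamma)/2$ on $[0,\beta]$, and that $f\leq0$ on $[\beta,b]$ and $f\geq0$ on $[b,\gamma]$. Then $F(\gamma)-F(s)\leq3(F(\gamma)-F(t))$ whenever $t$ lies between $s$ and $b$. Hence $\Lambda(\gamma)\leq\sqrt3\,\gamma$, however negative $F(b)$ may be.
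\end{remark}

\begin{remark}\rm
We do not settle the question for every locally Lipschitz $f$. When the hypothesis of Theorem \ref{thm:record} fails, for instance when there are no small record levels, we prove only Theorem \ref{thm:general}.
\end{remark}

Section 2 contains a gradient estimate and the definition of the stress potential $\Phi$. In section 3 we use reflection to show that $\Phi$ is concave up to an error of order $u^2$ in its slope. In section 4 we deduce that, for a nonradial solution, $\nabla\Phi$ can be normalized to point strictly inward near infinity. This gives Theorem \ref{thm:general}. In section 5 we use $\Phi$ to build a barrier and prove Theorems \ref{thm:record} and \ref{thm:main}.

\section{Some Basic Results}

From now on $u$ is a solution of \eqref{p}. Subscripts $1,2$ on functions denote partial derivatives. As $f(u)$ is locally Lipschitz, $u\in W^{3,r}_{loc}$ for all $r<\infty$, and $|\Delta u_1|\leq L|u_1|$ a.e. for some constant $L$.

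We will use the following consequence of the theorem of Hartman and Wintner \cite{HW}: if $v\in W^{2,r}_{loc}(\R^2)$ for all $r<\infty$, $|\Delta v|\leq L|v|$ a.e., and $v\not\equiv0$, then the common zeros of $v$ and $\nabla v$ are isolated. In particular $v$ cannot vanish on an open set.

\begin{lem}\label{lem:grad}
There are constants $C_0$ and $C_1$ such that
\begin{equation}\label{grad}
|\nabla u|\leq C_0u\quad\mbox{and}\quad|\nabla u|\leq C_1u^{(p+1)/2}\quad\mbox{in }\R^2.
\end{equation}
\end{lem}

\begin{proof}
Since $f(u)/u$ is bounded, the first inequality follows from the Harnack inequality and the interior gradient estimate on unit discs.

Let $p>1$, $\kappa=(p-1)/2$ and $N_\varepsilon=\sup|\nabla(u+\varepsilon)^{-\kappa}|<\infty$. It suffices to show that $N_\varepsilon$ stays bounded as $\varepsilon\to0$. Suppose that $N_k:=N_{\varepsilon_k}\to\infty$. Take $x^k$ at which $|\nabla(u+\varepsilon_k)^{-\kappa}|\geq N_k/2$, and set
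\[
m_k=u(x^k)+\varepsilon_k,\qquad
U_k(y)=m_k^{-1}\big[u(x^k+m_k^{-\kappa}N_k^{-1}y)+\varepsilon_k\big].
\]
Then $V_k=U_k^{-\kappa}$ is $1$-Lipschitz, $V_k(0)=1$, $|\nabla V_k(0)|\geq1/2$, and $|\Delta U_k|\leq CN_k^{-2}U_k^p$. Along a subsequence, $V_k\to V\geq0$ locally uniformly, and in $C^1_{loc}(\{V>0\})$. The function $V^{-1/\kappa}$ is harmonic in $\{V>0\}$ and tends to $+\infty$ at the zeros of $V$. So $\min\{V^{-1/\kappa},2\}$ is a positive superharmonic function on $\R^2$, and hence is constant. This contradicts $|\nabla V(0)|\geq1/2$.
\end{proof}

The equation shows that each row of the symmetric $C^1$ matrix on the right side of \eqref{Phi} below is curl free. Hence there is $\Phi\in C^3(\R^2)$, unique up to an affine function, such that
\begin{equation}\label{Phi}
D^2\Phi=\Big(\frac12|\nabla u|^2+F(u)\Big)I-\nabla u\otimes\nabla u.
\end{equation}
This is the Airy potential of the stress-energy tensor. It appears in Smyrnelis \cite[section 4]{Sm}, and it encodes the Hamiltonian identities of Gui \cite{Gui}. We write $X=\nabla\Phi$. By \eqref{Phi},
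\begin{equation}\label{Phi2}
\Delta\Phi=2F(u),\qquad \Phi_{22}=\frac12(u_1^2-u_2^2)+F(u),\qquad \Phi_{22}-\Phi_{11}=u_1^2-u_2^2.
\end{equation}
Also $D^2\Phi\to0$ at infinity, and so $X(x)=o(|x|)$.

\section{A reflection inequality}

\subsection{Tension across a line}
Let $\ell$ be a line, and choose coordinates in which $\ell=\{x_1=0\}$. On the half plane $\Sigma=\{x_1>0\}$ we define
\[
w(x)=\min_{|t|\leq x_1}u(t,x_2).
\]
This function is Lipschitz and nonincreasing in $x_1$, and $0<w\leq u$. It will take the place of the rearrangements used in \cite{Br}.

Let $y\in\Sigma$, and let $t_0$ attain the minimum defining $w(y)$. Put
\[
v(x)=u\big(t_0\pm(x_1-y_1),x_2\big),
\]
with the upper sign if $t_0\geq0$ and the lower sign otherwise. Then $\Delta v+f(v)=0$, $v\geq w$ near $y$, and $v(y)=w(y)$. Thus $w$ is touched from above at every point by a solution. It follows that $-\Delta w\geq f(w)$ in the viscosity sense, and hence in the sense of distributions:
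\[
\mu:=-\Delta w-f(w)\geq0\quad\mbox{in }\Sigma.
\]
If $w$ is differentiable at $y$, then $\nabla w(y)=\nabla v(y)$. Therefore
\begin{equation}\label{dw}
|w_1(y)|=|u_1(t_0,y_2)|,\qquad w_2(y)=u_2(t_0,y_2),\qquad|\nabla w(y)|\leq C_0w(y).
\end{equation}
We set
\[
A=\frac12(w_1^2-w_2^2)+F(w),\qquad B=w_1w_2,\qquad \nu=\partial_1A+\partial_2B,\qquad\omega=\frac{C_0}2u^2.
\]

\begin{lem}\label{lem:nu}
The distribution $\nu$ is a nonnegative measure on $\Sigma$. On any open set where $w_1\leq-k<0$ a.e., we have $\nu\geq k\mu$. For $a<b$,
\begin{equation}\label{strip}
\big|\nu\big((0,\infty)\times(a,b)\big)+\Phi_2(0,b)-\Phi_2(0,a)\big|\leq\omega(0,a)+\omega(0,b).
\end{equation}
\end{lem}

\begin{proof}
Denote mollification by a superscript $\varepsilon$. On compact subsets of $\Sigma$,
\[
(-w_1^\varepsilon)\,\mu^\varepsilon
=\frac12\,\partial_1\big[(w_1^\varepsilon)^2-(w_2^\varepsilon)^2\big]+\partial_2(w_1^\varepsilon w_2^\varepsilon)+w_1^\varepsilon\,[f(w)]^\varepsilon .
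\]
Since $\nabla w^\varepsilon\to\nabla w$ boundedly a.e., the right side tends to $\nu$ in the sense of distributions. Both factors on the left are nonnegative. This gives the first two assertions.

Let $\psi(x_2)\geq0$ and $\chi(x_1)\geq0$ be Lipschitz, with compact supports in $\R$ and $(0,\infty)$ respectively. Then
\[
\int\chi\psi\,d\nu=-\int_\Sigma(A\chi'\psi+B\chi\psi')\,dx.
\]
Let $\chi$ rise linearly from $0$ to $1$ on $[\varepsilon,2\varepsilon]$ and fall linearly to $0$ on $[R,R+1]$. By \eqref{dw} and \eqref{Phi2}, $A\to\Phi_{22}(0,x_2)$ as $x_1\to0$ and $A\to0$ as $x_1\to\infty$, locally uniformly in $x_2$. Since $w$ is monotone in $x_1$,
\[
\int_0^\infty|B|\,dx_1\leq C_0\int_0^\infty w\,|w_1|\,dx_1=\omega(0,x_2)\quad\mbox{for a.e. }x_2.
\]
Letting $\varepsilon\to0$ and $R\to\infty$, we obtain
\[
\Big|\int\psi\,d\nu+\int_\R\Phi_{22}(0,x_2)\psi\,dx_2\Big|\leq\int_\R\omega(0,x_2)|\psi'|\,dx_2.
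\]
Now \eqref{strip} follows by letting trapezoidal functions $\psi$ increase to the characteristic function of $(a,b)$.
\end{proof}

As $\ell$ is arbitrary and $\omega\to0$ at infinity, we have the following.

\begin{cor}\label{cor:mono}
For all $x\neq y$,
\begin{equation}\label{mono}
\big(X(x)-X(y)\big)\cdot\frac{x-y}{|x-y|}\leq\omega(x)+\omega(y).
\end{equation}
For every line $\ell=\{y+te:t\in\R\}$ with $|e|=1$, the limit
\[
T(\ell):=\lim_{a\to-\infty,\ b\to+\infty}\big[X(y+ae)-X(y+be)\big]\cdot e
\]
exists in $[0,\infty]$ and equals the total mass of the associated measure $\nu$.
\end{cor}

We call $T(\ell)$ the tension across $\ell$.

\subsection{Lines without tension}

\begin{lem}\label{lem:axis}
Let $e$ be a unit normal to $\ell$. Suppose that $T(\ell)=0$, and that $\partial_eu=0$ and $\partial_e^2u<0$ at some point of $\ell$. Then $u$ is symmetric about $\ell$.
\end{lem}

\begin{proof}
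Take the given point as the origin, with $\ell=\{x_1=0\}$, and let $u^*(x)=u(-x_1,x_2)$. Choose $r,k>0$ so that $u_{11}\leq-k$ in $(-r,r)^2$. By concavity, $w=\min\{u,u^*\}$ in $E=(0,r)\times(-r,r)$. Moreover,
\[
u^*(x)\leq u(x)-2x_1u_1(x)-2kx_1^2\quad\mbox{in }E.
\]
So $u_1\leq-kx_1$ where $u\leq u^*$, and likewise $u_1^*\leq-kx_1$ where $u^*\leq u$. Thus $w_1\leq-kx_1$ a.e. in $E$. As $\nu=0$, Lemma \ref{lem:nu} gives $\mu=0$ in $E$. That is, $w$ solves the equation there.

One of the nonnegative functions $u-w$ and $u^*-w$ has a zero in $E$, and vanishes identically by the strong maximum principle. Therefore $u-u^*$ does not change sign in $E$. It vanishes at the origin together with its gradient. By the Hopf lemma, $u\equiv u^*$ in $E$, and hence in $\R^2$.
\end{proof}

\begin{cor}\label{cor:limit}
If $X$ has a limit at infinity, then $u$ is radial.
\end{cor}

\begin{proof}
In this case $T(\ell)=0$ for every $\ell$. Let $x_0$ be a maximum point of $u$. By the strong maximum principle $f(u(x_0))>0$, so $D^2u(x_0)$ is nonpositive and has negative trace. Hence Lemma \ref{lem:axis} applies to all lines through $x_0$, with at most one exception. It follows that $u=U(|x-x_0|)$ with $U''(0)<0$.

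Suppose that $U'$ has a first positive zero $r_1$. By uniqueness for the ODE, $U''(r_1)>0$. Since $U\to0$, there is $r_2>r_1$ with $U(r_2)=U(r_1)$. Integrating $(\frac12U'^2+F(U))'=-U'^2/r$ over $(r_1,r_2)$, we get $U'(r_2)^2<0$, which is absurd.
\end{proof}

\section{Behavior of nonradial solutions}

We first show that one component of $X$ is enough in Corollary \ref{cor:limit}.

\begin{lem}\label{lem:one}
If $X\cdot e$ has a finite limit at infinity for some unit vector $e$, then $u$ is radial.
\end{lem}

\begin{proof}
After a rotation and the subtraction of a linear function from $\Phi$, we may assume that $\Phi_2\to0$ at infinity. Then $T(\ell)=0$ for every vertical line $\ell$.

\smallskip
{\it Step 1. For a.e. $x_2$, the function $u(\cdot,x_2)$ has only one critical point.}
A ground state cannot have two parallel axes of symmetry. By Lemma \ref{lem:axis}, all points where $u_1=0$ and $u_{11}<0$ thus lie on one vertical line.

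Consider next the points where $u_1=u_{11}=0$. Those at which also $u_{12}=0$ form a countable set, by the Hartman--Wintner theorem. Near any other such point, $\{u_1=0\}$ is a $C^1$ graph $x_2=\varphi(x_1)$, and the point is critical for $\varphi$. The critical values of $\varphi$ form a null set. Hence, for a.e. $x_2$, all critical points of $u(\cdot,x_2)$ are nondegenerate, and at most one of them is a local maximum. A local minimum would force two local maxima, so Step 1 is proved.

\smallskip
{\it Step 2. The line $\ell_0=\{x_2=0\}$ has no tension.}
By Step 1 and \eqref{grad},
\[
\int_\R u_1^2\,dx_1\leq C_0\int_\R u\,|u_1|\,dx_1=C_0\max_{x_1}u(x_1,x_2)^2\quad\mbox{for a.e. }x_2.
\]
The right side tends to $0$ as $|x_2|\to\infty$. So the integral of $u_1^2$ over $\Omega_R=\{|x_1|+|x_2|<R\}$ is $o(R)$. Integrating the last identity of \eqref{Phi2} over $\Omega_R$, we find
\[
2\big[\Phi(0,R)+\Phi(0,-R)-\Phi(R,0)-\Phi(-R,0)\big]=\int_{\Omega_R}(u_1^2-u_2^2)\,dx\leq o(R).
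\]
Here $\Phi(0,\pm R)=o(R)$, while $-[\Phi(R,0)+\Phi(-R,0)]/R\to T(\ell_0)\geq0$. Thus $T(\ell_0)=0$.

\smallskip
{\it Step 3. Completion of the proof.}
The parameters $a$ and $b$ in the definition of $T$ are independent. So Step 2 implies that $\Phi_1(t,0)$ has the same finite limit $l$ as $t\to\pm\infty$. Taking $y=(t,0)$ in \eqref{mono} and letting $t\to\pm\infty$, we obtain $|\Phi_1(x)-l|\leq\omega(x)$ for all $x$. Hence $X\to(l,0)$ at infinity, and Corollary \ref{cor:limit} applies.
\end{proof}

\begin{prop}\label{prop:inward}
Suppose that $u$ is not radial. Then, after a linear function is subtracted from $\Phi$, there are $c>0$ and $R_0>0$ such that
\begin{equation}\label{inward}
X(x)\cdot\frac{x}{|x|}\leq-c\quad\mbox{for }|x|\geq R_0.
\end{equation}
\end{prop}

\begin{proof}
Let $K_R$ be the convex hull of $\{X(x):|x|\geq R\}$. These sets decrease as $R$ increases. We claim that, for some $c>0$, each of them contains a disc of radius $4c$.

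Otherwise their inradii tend to $0$. By Blaschke's theorem, a planar convex set of inradius $\rho$ lies in a strip of width $3\rho$ (for unbounded sets, use an exhaustion). So for large $R$, $K_R$ lies in a strip with unit normal $e_R$ and width $o(1)$. If some $K_R$ is bounded, let $e$ be a limit point of $e_R$. If all $K_R$ are unbounded, then any two of the strips have an unbounded intersection, so they have a common normal $e$. In both cases the oscillation of $X\cdot e$ over $\{|x|\geq R\}$ tends to $0$. This contradicts Lemma \ref{lem:one}, and the claim follows.

Fix $R$ such that $\omega\leq c$ for $|x|\geq R$. Subtract a linear function from $\Phi$ so that the disc in $K_R$ is centered at the origin. Then there are finitely many points $y^j$, with $|y^j|\geq R$, such that the convex hull of the $X(y^j)$ contains $\overline B_{3c}$.

Let $x=re$ with $|e|=1$. Below, $o(1)$ refers to $r\to\infty$ and is uniform in $e$. Choose $j$ with $X(y^j)\cdot e\leq-3c$, and let $e'=(x-y^j)/|x-y^j|=e+o(1)$. For $y$ on the segment from $y^j$ to $x$, \eqref{mono} gives
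\[
X(y)\cdot e'\leq X(y^j)\cdot e'+\omega(y^j)+\omega(y)\leq-2c+o(1)+\omega(y).
\]
The mean of $\omega$ over this segment is $o(1)$. Hence $\Phi(x)\leq(-2c+o(1))r$. Next we apply \eqref{mono} to $x$ and $te$, and average over $t\in(0,r)$. This yields
\[
X(x)\cdot e\leq\frac{\Phi(x)-\Phi(0)}r+o(1)\leq-2c+o(1),
\]
which proves \eqref{inward}.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{thm:general}:}\ Suppose that $u$ is not radial. By \eqref{Phi2} and \eqref{inward}, for $r\geq R_0$,
\[
M(r):=2\int_{B_r}F(u)\,dx=\int_{\partial B_r}\partial_r\Phi\leq-2\pi cr.
\]
This is the first assertion in \eqref{alt}. Differentiating the two expressions for $M$, we get
\[
M'=2\int_{\partial B_r}F(u)=\frac Mr+\int_{\partial B_r}\Big(\frac12|\nabla u|^2+F(u)-(\partial_ru)^2\Big).
\]
It follows that $(M/r^2)'=r^{-2}\int_{\partial B_r}(|\nabla u|^2-2(\partial_ru)^2)$. Since $M/r^2\to0$, for all $R\geq R_0$ we have
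\[
\int_{|x|>R}\frac{|\nabla u|^2}{|x|}\,dx\geq R\int_{|x|>R}\frac{|\nabla u|^2}{|x|^2}\,dx\geq-\frac{M(R)}R\geq2\pi c.
\]
So the second integral in \eqref{alt} diverges. \hfill$\Box$

\section{Conditions for radial symmetry}

\subsection{A maximum principle below a record level}
In this subsection we assume \eqref{inward}. Let $\gamma<\min_{\overline B_{R_0}}u$ be a record level, and set
\[
\eta=F(\gamma)>0,\qquad D=\{u<\gamma\}.
\]
Then $\overline D\subset\{|x|>R_0\}$. For $0\leq s\leq\gamma$ we define
\[
a(s)=\sqrt{2(\eta-F(s))},\qquad z(s)=\int_s^\gamma\frac{dt}{a(t)},
\]
\[
\sigma(s)=\int_s^\gamma a(t)\,dt,\qquad S(s)=\int_s^\gamma\frac{\sigma(t)}{a(t)}\,dt.
\]
These functions are continuous on $[0,\gamma]$, because $f(\gamma)>0$. The inverse function of $z$ is the solution of $V''+f(V)=0$ with $V(0)=\gamma$ and $V'(0)=0$, followed up to its first zero. Let $b$ attain the minimum in \eqref{Lambda}, and put $z_0=z(b)\geq0$. Then
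\begin{equation}\label{az}
a\,|z-z_0|\leq\Lambda(\gamma)\quad\mbox{on }[0,\gamma].
\end{equation}

From now on $a$, $z$, $\sigma$ and $S$ are evaluated at $u(x)$. On $\overline D$ we define
\[
Y=\eta x-X,\qquad q=|Y|,\qquad n=Y/q,\qquad Q=q-\sigma .
\]
By \eqref{inward} we have $q\geq c$; this is the only use of \eqref{inward}. Our auxiliary function is
\begin{equation}\label{G}
G=\Phi-\frac\eta2|x|^2+S+(z-z_0)\,Q\ \in\ C(\overline D)\cap C^2(D).
\end{equation}
In $D$ we also write $g=\nabla z=-\nabla u/a$ and $\delta=g-n$. The function $G$ is designed so that its gradient vanishes where $\delta=0$, that is, where $u$ is tangent to a copy of $V$ in the direction $n$.

\begin{lem}\label{lem:G}
In $D$ we have
\begin{equation}\label{dG}
\nabla Q=\frac{a^2}2\big[2(\delta\cdot n)\delta-|\delta|^2n\big],\qquad
\nabla G=q\,\delta+(z-z_0)\nabla Q.
\end{equation}
Moreover, on each compact subset of $D$ there is a constant $C$ such that $|\Delta G|\leq C|\delta|$.
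\end{lem}

\begin{proof}
We have $\nabla\sigma=a^2g$ and $\nabla S=\sigma g$. By \eqref{Phi},
\[
DY=\frac{a^2}2(1-|g|^2)I+a^2g\otimes g.
\]
Since $\nabla q=(DY)n$, it follows that
\[
\nabla Q=\frac{a^2}2(1-|g|^2)n+a^2(g\cdot n-1)g.
\]
Inserting $g=n+\delta$ and $1-|g|^2=-2\delta\cdot n-|\delta|^2$, we get the first identity in \eqref{dG}. The second follows from
\[
\nabla G=-qn+\sigma g+Qg+(z-z_0)\nabla Q.
\]

Taking the divergence, we obtain
\begin{equation}\label{DG}
\Delta G=q\dv g-q\dv n+\nabla q\cdot\delta+\dv\big[(z-z_0)\nabla Q\big].
\end{equation}
Let $n^\perp$ be a unit vector orthogonal to $n$. The equation and the relation $a'=-f/a$ give
\[
\dv g=\frac{f(u)}a(1-|g|^2),
\]
and we also have
\[
q\dv n=n^\perp\cdot(DY)n^\perp=\frac{a^2}2(1-|g|^2)+a^2(\delta\cdot n^\perp)^2.
\]
Both expressions are locally $O(|\delta|)$. Finally, $(z-z_0)\nabla Q$ is quadratic in the $C^1$ field $\delta$, with $C^1$ coefficients. So its divergence is locally $O(|\delta|)$ too. This bounds every term in \eqref{DG}.
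\end{proof}

\begin{lem}\label{lem:boundary}
The function $G$ attains its maximum over $\overline D$, and no maximum point lies on $\partial D$.
\end{lem}

\begin{proof}
We have $\Phi=o(|x|^2)$ and $q=O(|x|)$, while $z$, $\sigma$ and $S$ are bounded. Since $\eta>0$, $G\to-\infty$ at infinity. So the maximum is attained.

Let $y\in\partial D$. Then $u(y)=\gamma$, and $z=\sigma=S=0$ at $y$. The function $H=\Phi-\frac\eta2|x|^2-z_0q$ is $C^1$ in a full neighborhood of $y$, and
\[
G=H+S+z_0\sigma+z(q-\sigma).
\]
From $a(s)\leq C\sqrt{\gamma-s}$ we get $z\geq C^{-1}\sqrt{\gamma-u}$. Hence, for some $k>0$,
\begin{equation}\label{GH}
G(y)=H(y),\qquad G\geq H+k\sqrt{\gamma-u}\quad\mbox{in }D\mbox{ near }y.
\end{equation}

If $\nabla u(y)\neq0$, let $e$ be the direction of $-\nabla u(y)$. Then $\gamma-u(y+te)\geq k't$ for some $k'>0$ and all small $t>0$. If $\nabla u(y)=0$, we use $\Delta u(y)=-f(\gamma)<0$ to find $e$ with $\partial_e^2u(y)<0$. Replacing $e$ by $-e$ if necessary, we may assume that $\nabla H(y)\cdot e\geq0$. Then $\gamma-u(y+te)\geq k't^2$ and $H(y+te)\geq H(y)-o(t)$.

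In both cases, for small $t>0$, the point $y+te$ belongs to $D$ and \eqref{GH} gives $G(y+te)>G(y)$.
\end{proof}

\begin{prop}\label{prop:lower}
There is $c_1>0$, independent of $\gamma$, such that
\[
\gamma^{(p+1)/2}\Lambda(\gamma)\geq c_1.
\]
\end{prop}

\begin{proof}
By \eqref{fp} and \eqref{grad}, there is $C_2$, independent of $\gamma$, such that
\[
a|\delta|\leq|\nabla u|+a\leq C_2\gamma^{(p+1)/2}\quad\mbox{in }D.
\]
Set $c_1=c/C_2$, and suppose that the conclusion fails. By \eqref{dG} we have $|\nabla Q|=\frac12a^2|\delta|^2$. So \eqref{az} yields
\[
|(z-z_0)\nabla Q|\leq\frac12\Lambda(\gamma)\,C_2\gamma^{(p+1)/2}|\delta|\leq\frac c2|\delta|.
\]
Since $q\geq c$, we obtain $|\nabla G|\geq\frac c2|\delta|$ in $D$. By Lemma \ref{lem:G}, $G$ therefore solves an equation $\Delta G=\mathbf b\cdot\nabla G$ in $D$, with $\mathbf b$ locally bounded.

By Lemma \ref{lem:boundary}, $G$ attains its maximum at a point of $D$. By the strong maximum principle, $G$ is constant on the component of $D$ containing this point. The boundary of this component is a nonempty subset of $\partial D$, and it consists of maximum points. This contradicts Lemma \ref{lem:boundary}.
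\end{proof}

\subsection{Proof of Theorems \ref{thm:record} and \ref{thm:main}}
If \eqref{p} has a nonradial solution, then Propositions \ref{prop:inward} and \ref{prop:lower} give $\gamma^{(p+1)/2}\Lambda(\gamma)\geq c_1$ for all small record levels $\gamma$. This proves Theorem \ref{thm:record}.

We turn to Theorem \ref{thm:main}. Fix $s>0$, and write $F^\pm=F^\pm(s)$. For $0<\eta<F^+$, let $\gamma(\eta)\in(0,s)$ be the smallest root of $F=\eta$, and let
\[
Z(\eta)=\int_0^{\gamma(\eta)}\frac{dt}{\sqrt{2(\eta-F(t))}}\in(0,\infty].
\]
By Tonelli's theorem,
\[
\int_0^{F^+}Z(\eta)\,d\eta\leq\int_0^s\!\int_{\max\{F(t),0\}}^{F^+}\frac{d\eta\,dt}{\sqrt{2(\eta-F(t))}}\leq s\sqrt{2F^+}.
\]
So we can choose $\eta$ with $Z(\eta)\leq s\sqrt{2/F^+}$. Put $\gamma=\gamma(\eta)$. Clearly $f(\gamma)\geq0$. If $f(\gamma)=0$, then $\eta-F(t)=O((\gamma-t)^2)$ because $f$ is Lipschitz, and $Z(\eta)$ would be infinite. Hence $\gamma$ is a record level. Taking $b=\gamma$ in \eqref{Lambda}, we find
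\[
\Lambda(\gamma)\leq Z(\eta)\sqrt{2(F^++F^-)}\leq2s\sqrt{1+F^-/F^+}.
\]
Consequently
\[
\gamma^{p+1}\Lambda(\gamma)^2\leq4s^{p+3}\Big(1+\frac{F^-(s)}{F^+(s)}\Big).
\]
By \eqref{ratio}, the right side tends to $0$ along a sequence $s_k\to0$, and Theorem \ref{thm:record} applies. \hfill$\Box$

\subsection{An example}
Let $h(t)=2+\sin t$. Choose a positive function $U(r)$, smooth as a function of $r^2$, such that $U''(0)<0$, $U'<0$ for $r>0$, $U(\infty)=0$, and
\[
-U'(r)=\frac{h(\log r)}{r(\log r)^2}\quad\mbox{for large }r.
\]
Then $U(r)$ is comparable to $1/\log r$ for large $r$. Define $f$ on $[0,U(0)]$ by $f(0)=0$ and $f(U)=-U''-U'/r$, and extend it smoothly to larger values. Then $U(|x|)$ solves \eqref{p}.

Write $t=\log r$ and $s=U(r)$. For large $t$,
\[
f(s)=e^{-2t}\frac{d}{dt}\Big(\frac{h(t)}{t^2}\Big),\qquad \frac d{ds}=-\frac{t^2}{h(t)}\frac d{dt}.
\]
Thus $f\in C^\infty([0,\infty))$ vanishes to infinite order at $0$, and it changes sign infinitely often near $0$. Moreover,
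\[
F(s)=\int_r^\infty\frac{U'(\rho)^2}\rho\,d\rho-\frac12U'(r)^2=e^{-2t}t^{-4}\big[k(t)+O(1/t)\big],
\]
where
\[
k(t)=\int_0^\infty e^{-2\tau}\big[h(t+\tau)^2-h(t)^2\big]\,d\tau.
\]
The periodic function $k$ is positive at the minima of $h$ and negative at its maxima. So $F^+(s)$ and $F^-(s)$ are both comparable to $e^{-2t}t^{-4}$, and \eqref{ratio} holds. By Theorem \ref{thm:main}, every ground state for this $f$ is radial.

\end{document}
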